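# A Shorter Covariant Formula for Helicity Amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The helicity amplitude of a fermion line carrying $n$ slashed vectors can be written as a sum of products of four-vector products. We prove that trace methods, including that of Vega and Wudka, need at least a constant times $2^n$ terms to do this. The same is true of methods based on spinor components. We then give an explicit covariant formula with $O(7^{n/3})$ terms, valid for all masses and helicities and free of Levi-Civita tensors. A refinement lowers the growth rate from $7^{1/3}=1.912\ldots$ to $1.904\ldots$, and we prove that no formula has a rate below $7^{1/5}=1.475\ldots$. The formula is applied to top quark lines and to closed fermion loops.

## 1 Introduction

Squaring a Feynman amplitude and summing over spins produces long traces and discards the spin correlations. For processes with many particles it is better to calculate the helicity amplitudes themselves, and for analytic work one would like to have them in terms of four-vector products.

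Vega and Wudka [1] obtained such expressions for massive and massless fermions. They extended the Bouchiat–Michel identity [2] to spinors of different momenta, wrote each fermion line as a trace, and reduced the trace iteratively. Their stated aim was an expression with as few four-vector products as possible. Trace formulas were later classified by Bondarev [3] and developed further in [4–6].

A second family of methods works with two-component spinors [7–9] or with components along a null tetrad [10, 11]. The two families are commonly compared by the number of terms they produce [3, 11], but we know of no work that asks how small this number can be.

Our purpose is to give a covariant formula that is exponentially shorter than those of either family. For a line with $n$ slashed vectors, we show that each family is subject to a lower bound of order $2^n$ terms. The two bounds have different origins, and a formula that combines the ingredients of both families escapes them. Ours has $O(7^{n/3})$ terms. We also prove an exponential lower bound that holds without restriction on the method.

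Some of our tools come from the theory of matrix multiplication [12–16], and we identify them where they are used. As illustrations we consider the process
$$gg\to t\bar tH,$$
a massive line with any number of vertices, and a closed fermion loop.

## 2 The Method

A fermion line is a linear combination of strings
$$\bar u(p,\lambda)\not{B}_1\not{B}_2\cdots\not{B}_n\,u(p',\lambda'),\qquad n\ge1. \tag{1}$$
As in [1], the $B_i$ are arbitrary four-vectors, which we regard as independent variables.

By a *term* we mean a coefficient times a product of factors $B_i\cdot B_j$ and $B_i\cdot r$ in which each $B_i$ occurs once. The coefficient and the complex *reference vectors* $r$ may depend on the external states and may vary from term to term. They may not depend on the $B_i$.

In the approach of [1], the string (1) is a linear combination of traces
$$\mathrm{tr}\big[(\not{p}'+m')(\not{p}+m)(c+\gamma_5\not{\eta})\not{B}_1\cdots\not{B}_n\big], \tag{2}$$
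where $c$ is a constant and $\eta$ is a spin vector. In each resulting term, nearly all the $B_i$ are contracted with one another.

In the component approach, every $B_i$ is contracted with a reference vector. Spinor brackets and the functions $F_k$ of [11] are abbreviations for sums of two products, and we count them after expansion. Our formula will use both kinds of contraction.

We begin with the standard two-component reduction [8], written covariantly. Let $e_0,e_1,e_2,e_3$ be a right-handed orthonormal tetrad, where $e_0$ is the four-velocity of the frame in which helicities are defined. For $\chi=\pm1$ put
$$[B]_\chi=B\cdot e_0-\chi\sum_{k=1}^3(B\cdot e_k)\,\sigma^k. \tag{3}$$
The four entries of this $2\times2$ matrix are independent linear functions of $B$. The traces of the Pauli matrices give
$$\mathrm{tr}\big([a]_\chi[b]_{-\chi}\big)=2\,a\cdot b. \tag{4}$$
Between a row $x$ and a column $y$, the matrix (3) becomes a single four-vector product:
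$$x[B]_\chi\,y=B\cdot r_\chi(x,y),\qquad r_\chi(x,y)=(xy)\,e_0-\chi\sum_k(x\sigma^ky)\,e_k. \tag{5}$$

For an external momentum $p$, define the scalars $E=p\cdot e_0$, $P=\sqrt{E^2-m^2}$ and $\omega_\pm=\sqrt{E\pm P}$, and the columns
$$\xi_+=\frac1{\sqrt{2P(P-p\cdot e_3)}}\begin{pmatrix}P-p\cdot e_3\\-p\cdot(e_1+ie_2)\end{pmatrix},\qquad \xi_-=-i\sigma^2\xi_+^*.$$
When the denominator vanishes we take $\xi_+=(0,1)^T$. Primed quantities refer to $p'$.

Since (1) does not depend on the basis for the Dirac matrices, we may evaluate it with
$$\not{B}=\begin{pmatrix}0&[B]_-\\ [B]_+&0\end{pmatrix},\qquad \gamma_5=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad u(p,\lambda)=\begin{pmatrix}\omega_{-\lambda}\xi_\lambda\\ \omega_\lambda\xi_\lambda\end{pmatrix}.$$
Write $\chi_i=(-1)^{i-1}\chi$. Multiplying the blocks gives
$$\bar u(p,\lambda)\not{B}_1\cdots\not{B}_n\,u(p',\lambda')=\sum_{\chi=\pm}\omega_{-\chi\lambda}\,\omega'_{-\chi_n\lambda'}\,S_n^\chi(\xi_\lambda^\dagger,\xi'_{\lambda'}), \tag{6}$$
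where
$$S_n^\chi(x,y)=x\,[B_1]_{\chi_1}[B_2]_{\chi_2}\cdots[B_n]_{\chi_n}\,y. \tag{7}$$
Summing over the $n-1$ internal indices of (7) gives $2^{n-1}$ terms. This is the component formula.

To do better, we expand the product of two neighboring matrices in a special basis. Let $|1\rangle$ and $|2\rangle$ be the unit columns, let $|\pm\rangle=|1\rangle\pm|2\rangle$, and let bras denote transposes. Every $2\times2$ matrix satisfies
$$M=(\mathrm{tr}\,M)\,|2\rangle\langle2|+\langle1|M|1\rangle\,|+\rangle\langle-|+\langle1|M|+\rangle\,|1\rangle\langle2|-\langle-|M|1\rangle\,|2\rangle\langle1|. \tag{8}$$
Indeed, the right side is
$$\begin{pmatrix}M_{11}&-M_{11}+(M_{11}+M_{12})\\ M_{11}-(M_{11}-M_{21})&\mathrm{tr}\,M-M_{11}\end{pmatrix}.$$
All four basis matrices in (8) have rank one, and one of the coefficients is the trace.

Now take $M=[a]_\chi[b]_{-\chi}$. In terms of the null vectors
$$z=e_0-\chi e_3,\quad \bar z=e_0+\chi e_3,\quad w=-\chi(e_1-ie_2),\quad \bar w=-\chi(e_1+ie_2),$$
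the two factors are
$$[a]_\chi=\begin{pmatrix}a\cdot z&a\cdot w\\a\cdot\bar w&a\cdot\bar z\end{pmatrix},\qquad [b]_{-\chi}=\begin{pmatrix}b\cdot\bar z&-b\cdot w\\-b\cdot\bar w&b\cdot z\end{pmatrix}.$$
Each of the last three coefficients in (8) has two terms. By (4), the trace has only one. We therefore obtain a decomposition with seven terms instead of eight,
$$[a]_\chi[b]_{-\chi}=\sum_{\alpha=1}^7f_\alpha^\chi(a,b)\;y_\alpha x_\alpha, \tag{9}$$
where
$$\begin{array}{c|l|c|c}
\alpha&f_\alpha^\chi(a,b)&y_\alpha&x_\alpha\\ \hline
1&2\,a\cdot b&|2\rangle&\langle2|\\
2&(a\cdot z)(b\cdot\bar z)&|+\rangle&\langle-|\\
3&-(a\cdot w)(b\cdot\bar w)&|+\rangle&\langle-|\\
4&(a\cdot z)\,\big(b\cdot(\bar z-w)\big)&|1\rangle&\langle2|\\
5&(a\cdot w)\,\big(b\cdot(z-\bar w)\big)&|1\rangle&\langle2|\\
6&\big(a\cdot(\bar w-z)\big)\,(b\cdot\bar z)&|2\rangle&\langle1|\\
7&\big(a\cdot(w-\bar z)\big)\,(b\cdot\bar w)&|2\rangle&\langle1|
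\end{array}$$

Equation (9) resembles Strassen's multiplication of $2\times2$ matrices with seven products [12]. His identity would save nothing here, because one of its seven output matrices has rank two and must be split again in an open string. The factor $a\cdot b$ is what allows all seven matrices to have rank one.

Let $n=3l+1$, and apply (9) to the pairs $(B_2,B_3),(B_5,B_6),\ldots$ in (7). Each remaining matrix then stands between a row and a column, so (5) applies to it. The result is
$$\boxed{\,S_n^\chi(x,y)=\sum_{\alpha_1,\ldots,\alpha_l=1}^7\ \prod_{j=1}^lf_{\alpha_j}^{\chi_{3j-1}}(B_{3j-1},B_{3j})\ \prod_{j=0}^lB_{3j+1}\cdot r_{\chi_{3j+1}}(x_{\alpha_j},y_{\alpha_{j+1}})\,} \tag{10}$$
with $x_{\alpha_0}=x$ and $y_{\alpha_{l+1}}=y$.

If $n=3l+1+\rho$ with $\rho=1$ or $2$, we first insert $1=|1\rangle\langle1|+|2\rangle\langle2|$ in front of each of the last $\rho$ matrices. Let $N(n)$ be the least number of terms in an expression for $S_n^\chi(x,y)$. We have shown that
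$$N(n)\le2^\rho\,7^l<1.1\times7^{(n-1)/3}. \tag{11}$$

Equations (6) and (10) constitute the method. They are exact, so they preserve the relative phases between helicities and between diagrams. They contain no Levi-Civita tensor and no counterpart of the denominator $\sqrt{p\cdot p'+mm'}$ of [1]. A massless fermion is obtained by setting $\omega_-=0$. No auxiliary momentum is needed, since $e_3$ may be taken along $\vec p$ and $e_1,e_2$ may be taken as the transverse spin vectors of [1].

A factor $\gamma_5$ at the right end of (1) multiplies the summand of (6) by $-\chi_n$. This takes care of chiral couplings. It also covers antifermions, for which we use $v(p,\lambda)=\gamma_5u(p,-\lambda)$.

We next state what other methods can achieve. The following three bounds hold for any nonzero $x$ and $y$ and any $n\ge2$. Call a reference vector *planar* if it is a combination of at most two of the $e_a$.

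**(A)** *An expression for $S_n^\chi$ with no factors $B_i\cdot B_j$ has at least $2^{n-1}$ terms, whatever its reference vectors. This remains true if the factors $B_i\cdot r$ are replaced by arbitrary functions of the individual $B_i$.*

**(B)** *Suppose that in each term all but at most $s$ of the $B_i$ occur in factors $B_i\cdot B_j$ or in products with planar vectors. The remaining $B_i$ may enter in any way, for instance through a Levi-Civita tensor. Then there are at least $2^{n-1-s}$ terms.*

**(C)** *Without any restriction, $N(n)\ge7^{\lfloor(n-2)/5\rfloor}$.*

Statement (A) covers the component methods, including those that split each $B_i$ into light-like vectors. It also shows that the saving in (10) does not come merely from giving names to sums of tetrad vectors.

Statement (B) covers the trace methods. When (2) is reduced so that each term has at most one Levi-Civita tensor, at most three of the $B_i$ are contracted with external vectors and at most four with that tensor. Thus $s\le7$, whatever Schouten or Gram identities are used to simplify the result. The same reasoning applies to any trace formula with a bounded number of auxiliary vectors.

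Formula (10) escapes (A) through the factors $a\cdot b$, and it escapes (B) through non-planar vectors such as $\bar z-w$. Both ingredients are therefore necessary.

For very long strings the rate in (11) can be lowered further. Let $\kappa$ be the real root of $\kappa^3=\kappa+5$. Together with (C), the result is
$$1.475\ldots=7^{1/5}\le\liminf_{n\to\infty}N(n)^{1/n}\le\limsup_{n\to\infty}N(n)^{1/n}\le\kappa=1.904\ldots \tag{12}$$
Statements (A), (B), (C) and the upper bound in (12) are proved in the appendix.

These bounds carry over to the full amplitude (1) whenever it is not identically zero. By (6), the upper bounds at most double. For the lower bounds, choose a $\chi$ whose coefficient in (6) is nonzero and fix $B_1$ by $[B_1]_\chi=\xi_\lambda\xi_\lambda^\dagger$. Then $[B_1]_{-\chi}=1-\xi_\lambda\xi_\lambda^\dagger$ annihilates $\xi_\lambda^\dagger$, and (6) reduces to a single string $S_{n-1}^{-\chi}$. The bounds on sums of terms therefore apply with $n$ replaced by $n-1$ and $s$ by $s+1$.

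## 3 Applications

### The $gg\to t\bar tH$ Process

The saving first appears at $n=4$. Consider the diagram in which the Higgs boson is emitted between the two gluon vertices. Let the incoming gluons have momenta $k_{1,2}$ and polarization vectors $\epsilon_{1,2}$. Apart from couplings, color and propagator denominators, the diagram is
$$T=\bar u(p,\lambda)\not{\epsilon}_1(\not{q}_1+m)(\not{q}_2+m)\not{\epsilon}_2\,v(p',\lambda'),$$
with $q_1=p-k_1$ and $q_2=k_2-p'$. Define the four-vector products
$$A_\nu=\epsilon_1\cdot r_\chi(\xi_\lambda^\dagger,|\nu\rangle),\qquad C_\nu=\epsilon_2\cdot r_{-\chi}(\langle\nu|,\xi'_{-\lambda'}),\qquad D_\nu=\epsilon_2\cdot r_\chi(\langle\nu|,\xi'_{-\lambda'}).$$
Equations (6) and (10) give
$$T=\sum_\chi\chi\,\omega_{-\chi\lambda}\Big[\omega'_{-\chi\lambda'}(S_4+m^2S_2)-m\,\omega'_{\chi\lambda'}S_3\Big], \tag{13}$$
where, with $f_\alpha=f_\alpha^{-\chi}(q_1,q_2)$,
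$$\begin{aligned}
S_4&=f_1A_2C_2+(f_2+f_3)A_+C_-+(f_4+f_5)A_1C_2+(f_6+f_7)A_2C_1,\\
S_3&=\sum_{i,j=1}^2A_i\,\big[(q_1+q_2)\cdot r_{-\chi}(\langle i|,|j\rangle)\big]\,D_j,\\
S_2&=A_1C_1+A_2C_2.
\end{aligned}$$
No property of $\epsilon_{1,2}$ has been used, so they may also be off-shell currents.

### A Massive Line with Many Vertices

Take a line with $L$ vector or axial vertices and $L-1$ massive propagators. Expansion in the masses gives $\binom{L-1}{j}$ strings of length $L+j$. The component formula therefore has
$$2\sum_j\binom{L-1}{j}2^{L+j-1}=2\times6^{L-1}$$
terms. With $\beta=7^{1/3}$, equation (11) replaces this by at most
$$2.2\sum_j\binom{L-1}{j}\beta^{L+j-1}=2.2\,(\beta+\beta^2)^{L-1}\le2.2\times5.58^{\,L-1}. \tag{14}$$

### Closed Fermion Loops

For even $n$,
$$\tfrac12\mathrm{tr}\big[(1+\chi\gamma_5)\not{B}_1\cdots\not{B}_n\big]=\mathrm{tr}\big([B_1]_{\chi_1}\cdots[B_n]_{\chi_n}\big). \tag{15}$$
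Write $n=3l+\rho$ with $0\le\rho\le2$. Single out $l+\rho$ matrices around the loop so that $l$ of the gaps between them contain a pair and the other $\rho$ gaps are empty. Using (9) for each pair and the unit matrix in each empty gap gives $2^\rho7^l$ terms.

The numbers of terms for (15) compare as follows.

| Method | $n=8$ | $n=10$ | $n=12$ |
|---|---|---|---|
| Three-matrix reduction | 138 | 873 | 5412 |
| Null tetrad formula of [11], expanded | 256 | 1024 | 4096 |
| Equation (9) | 196 | 686 | 2401 |

The first row is the sum of the counts with and without $\gamma_5$ in Table 1 of [11]. It refers to the algorithm of FORM, which rests on the same identity as the iteration of [1]. That algorithm needs no reference vectors and is shorter for $n=8$. Equation (9) is shorter for $n=10$ and $n=12$, and by more than a factor of two at $n=12$.

## 4 Concluding Remarks

We have given a closed covariant formula for a fermion line with arbitrary masses and helicities. Its number of terms grows as $7^{n/3}$, while trace methods and component methods each require a constant times $2^n$. The best possible rate lies between $1.475$ and $1.905$. We have not determined its exact value.

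These results concern expanded analytic expressions for general vectors, such as those an algebraic program stores before a loop integration. They do not speed up the numerical evaluation of a single line, which already takes a number of operations linear in $n$. Special kinematics, such as light-like $B_i$, can allow further simplifications.

## 5 Appendix

Here we prove statements (A), (B), (C) and the upper bound in (12).

Two of the proofs use the standard rank argument of algebraic complexity theory [14, 15]. Divide the $B_i$ into two groups, and suppose that
$$S=\sum_IF_IG_I,$$
where the $F_I$ depend on the first group and the $G_I$ are linearly independent functions of the second. If $S$ is also a sum of $N$ products $F'G'$ separated in the same way, then
$$N\ge\dim\mathrm{span}\{F_I\}. \tag{16}$$
To see this, fix the second group at all possible values. Because the $G_I$ are independent, the resulting functions of the first group span the same space as the $F_I$. They also lie in the span of the $N$ functions $F'$.

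**Proof of (A).** This is the known argument for the rank of a matrix chain [14, 15]. Take the two groups to be the odd and the even positions, and expand (7) over its $n-1$ internal indices.

Each index belongs to exactly one odd and one even position. At every position the entries that occur are linearly independent; at the two ends this uses $x,y\ne0$. Hence the $2^{n-1}$ products over odd positions are independent, and so are the products over even positions. Every term allowed in (A) separates, so (16) gives the bound.

**Proof of (B).** Evaluate $S_n^\chi$ at the $4^n$ points where each $B_i$ is one of the $e_a$. The matrix product in (7) is then a nonzero multiple of $1$, $\sigma^1$, $\sigma^2$ or $\sigma^3$. For fixed $B_1,\ldots,B_{n-1}$, the four choices of $B_n$ give each possibility once.

The numbers $xy$ and $x\sigma^ky$ are twice the coefficients of $yx$ in this basis. At least two of them are nonzero, since $yx$ has rank one and each basis matrix is invertible. Thus $S_n^\chi$ is nonzero at $4^n/2$ or more points.

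A factor $B_i\cdot B_j$ is nonzero for 4 of the 16 choices of its arguments. A planar factor is nonzero for at most 2 of the 4 choices. A term is therefore nonzero at no more than $2^{n-s}4^s$ points. At least one term must be nonzero wherever $S_n^\chi$ is, so at least $2^{n-1-s}$ terms are needed.

**Proof of (C).** Restricting the variables before applying (16) is a familiar strategy [14, 16]. We choose a restriction under which every four-vector product separates.

Write $n=5l+2+\rho$ with $0\le\rho\le4$. Set the last $\rho$ vectors equal to $e_0$, so that their matrices are unit matrices. Label the other positions by the pattern
$$ZX\,(RZR)\,ZX\,(RZR)\cdots ZX,$$
with $l$ triples and $l+1$ pairs. Restrict the vectors according to their labels:
$$Z\in\mathrm{span}(e_0,e_3),\qquad X\in\mathrm{span}(e_0,e_1),\qquad R\in\mathrm{span}(e_1,e_2,e_3).$$
The $R$'s form the first group, and the $Z$'s and $X$'s form the second. Since
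$$R\cdot Z=-(R\cdot e_3)(Z\cdot e_3),\qquad R\cdot X=-(R\cdot e_1)(X\cdot e_1),$$
every term separates.

The matrix of a $Z$ is an arbitrary diagonal matrix $\mathrm{diag}(d_1,d_2)$. That of an $X$ is $g_0+g_1\sigma^1$, and that of an $R$ is an arbitrary traceless matrix. A pair $ZX$ thus gives a matrix $W$ with the four independent entries $d_1g_0,\ d_1g_1,\ d_2g_1,\ d_2g_0$.

Let $W_0,\ldots,W_l$ be the matrices of the pairs. Expanding (7) gives $\sum_IF_IG_I$, where $I=(i_1,h_1,j_1,\ldots,i_l,h_l,j_l)$ and
$$F_I=\prod_{a=1}^lR^{(a)}_{i_ah_a}R'^{(a)}_{h_aj_a},\qquad G_I=(xW_0)_{i_1}\,d^{(1)}_{h_1}\,(W_1)_{j_1i_2}\cdots d^{(l)}_{h_l}\,(W_ly)_{j_l}.$$
The $G_I$ are independent, because they are products of independent families in disjoint variables.

For one triple, the eight products $R_{ih}R'_{hj}$ are distinct monomials up to sign, with the single exception $R_{11}R'_{11}=R_{22}R'_{22}$. They span a space of dimension 7. The $F_I$ therefore span a space of dimension $7^l$, and (16) proves (C).

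**Proof of the upper bound in (12).** Let $Q=[B_1]_{\chi_1}\cdots[B_k]_{\chi_k}$. An *approximation of size $c$* to $Q$ is an identity
$$\sum_{\alpha=1}^cg_\alpha(t)\,y_\alpha(t)\,x_\alpha(t)=Q+O(t).$$
Here the $g_\alpha$ are terms. Their coefficients and reference vectors are Laurent polynomials in $t$, as are the columns $y_\alpha$ and the rows $x_\alpha$. The symbol $O(t^j)$ denotes a polynomial in $t$ divisible by $t^j$.

Let $c_k$ be the least size that suffices for both signs of $\chi$. Expansion in matrix entries gives $c_0\le2$ and $c_1\le4$, and (9) gives $c_2\le7$.

For $a=[B_1]_\chi$ and $b=[B_2]_{-\chi}$, we use the five products of Bini, Capovani, Romani and Lotti [13]:
$$\begin{aligned}
h_1&=(a_{12}+ta_{22})\,b_{21},&h_2&=a_{11}(b_{11}+tb_{12}),\\
h_3&=a_{12}(b_{11}+b_{21}+tb_{22}),&h_4&=(a_{11}+a_{12}+ta_{21})\,b_{11},\\
h_5&=(a_{12}+ta_{21})(b_{11}+tb_{22}).
\end{aligned}$$
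Each is a single term. Multiplying out gives
$$\begin{aligned}
h_1+h_2&=(ab)_{11}+O(t),\\
h_2-h_4+h_5&=t\,(ab)_{12}+O(t^2),\\
h_1-h_3+h_5&=t\,(ab)_{21}+O(t^2).
\end{aligned}$$
We supply the fourth entry by means of (4). Comparing entries shows that
$$2(B_1\cdot B_2)\,|2\rangle\langle2|+\frac1t\left[h_1\begin{pmatrix}t&-t^2\\1&-t\end{pmatrix}+h_2\begin{pmatrix}t&1\\-t^2&-t\end{pmatrix}-h_3|2\rangle\langle1|-h_4|1\rangle\langle2|+h_5\sigma^1\right]=ab+O(t). \tag{17}$$
The entries $-t^2$ are included so that the first five matrices all have rank one.

For $k\ge3$, substitute the left side of (17) for the first two factors of $Q$.

In each of the first five summands, replace $[B_4]_{\chi_4}\cdots[B_k]_{\chi_k}$ by an approximation of size $c_{k-3}$ with parameter $t^2$. The matrix of $B_3$ then stands between a row and a column, so it becomes one four-vector product.

In the sixth summand, replace $[B_3]_{\chi_3}\cdots[B_k]_{\chi_k}$ by an approximation of size $c_{k-2}$ with parameter $t^2$, and absorb $\sigma^1$ into its columns.

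The summands of (17) have at most simple poles, so these replacements introduce only errors $O(t)$. Hence
$$c_k\le5c_{k-3}+c_{k-2},$$
and induction gives $c_k\le3\kappa^k$.

It remains to remove $t$, which we do by the usual interpolation [13]. Fix $k$, and let $\delta_k$ bound the degree in $t$ of the errors in the approximations of size $c_k$. Write $n-1=l(k+1)+\rho$ with $0\le\rho\le k$, and repeat the construction of (10) with $l$ blocks of length $k$ in place of the pairs.

This gives at most $2^kc_k^{\,l}$ terms. Their sum is a polynomial in $t$ of degree at most $l\delta_k$ whose constant term is $S_n^\chi$. Averaging over the $(l\delta_k+1)$-th roots of unity extracts that constant term exactly. Therefore
$$N(n)\le(l\delta_k+1)\,2^k\,(3\kappa^k)^l,$$
and so $\limsup_nN(n)^{1/n}\le(3\kappa^k)^{1/(k+1)}$. Letting $k\to\infty$ completes the proof.
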